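\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the isomorphisms of wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms between the wonderful varieties of De Concini and Procesi in dimension at least three. For all subspace arrangements and all building sets, and in every characteristic, such an isomorphism is induced by a linear map or by a single standard Cremona map. It is not assumed to preserve the boundary.

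We also characterize the building sets for which the Cremona map occurs. It follows that a wonderful variety determines the combinatorics of its building set, and that its linear automorphisms have finite index in the full automorphism group. The theorem of Bruno and Mella on $\overline{M}_{0,n}$, for $n\geq 6$, is the special case of the braid arrangement.
\end{abstract}

\maketitle
\centerline{MSC(2020): 14N20, 14E07, 14J50, 52B40}

\section{Introduction}

When are two wonderful varieties isomorphic, and what are the isomorphisms between them? A wonderful variety is obtained from projective space by blowing up a building set of linear subspaces \cite{DP}. Examples are the moduli space $\overline{M}_{0,n}$, the permutohedral variety, the compactification of Drinfeld's half-space over a finite field, and more generally the varieties whose Chow rings are the Chow rings of realizable matroids. An isomorphism of wonderful varieties is a birational map of projective space, and the problem is to decide which birational maps occur.

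Shaw and Werner \cite{SW} studied the tropical side of this problem. They proved that, for simple matroids which are not totally disconnected, isomorphisms of fine Bergman fans come from isomorphisms of matroids. For the coarse structure they introduced combinatorial Cremona maps, and they asked when these maps and the matroid automorphisms generate all symmetries. They showed that this is so in rank $3$, apart from parallel connections, and for modularly complemented matroids. Their guiding examples come from geometry. R\'emy, Thuillier and Werner \cite{RTW} proved that all automorphisms of Drinfeld's half-space are linear, and Kurul and Werner \cite{KW} extended automorphisms of arrangement complements to tropical compactifications.

A Bergman fan only detects maps which preserve the complement of the arrangement. An isomorphism of the compact varieties need not do so, and this more general problem has been solved for particular families. Bruno and Mella \cite{BM} proved that $\Aut(\overline{M}_{0,n})=S_n$ for $n\geq5$ by analyzing the fibrations of $\overline{M}_{0,n}$. Their theorem was extended to positive characteristic in \cite{FM} and to Hassett spaces in \cite{MM}. For arbitrary smooth centers, Bayraktar and Cantat \cite{BC} showed that the automorphism group of an iterated blow-up of $\PP^d$ acts on cohomology through a finite group if all centers have dimension less than $d/2-1$. This hypothesis excludes centers of codimension two, which most wonderful varieties have.

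We solve the problem for all wonderful varieties of dimension at least three. Let $\Bbbk$ be an algebraically closed field. For a building set $\G$ in $\PP^d$ we write $W(\G)$ for the associated wonderful variety, see Section \ref{sec:wonderful}. A \emph{standard Cremona map} is a birational map which has the form
$$(x_0:\dots:x_d)\mapsto (x_0^{-1}:\dots:x_d^{-1})$$
for some choice of coordinates on the source and on the target. Our main result is the following.

\begin{thmintro}[{\bf \ref{thm:main}}]
Let $\G$ and $\G'$ be building sets in $\PP^d$, where $d\geq 3$. Every isomorphism $W(\G)\to W(\G')$ is induced by a linear map or by a standard Cremona map.
\end{thmintro}

The next example shows that the theorem fails for surfaces, and that it fails for two natural weakenings of the notion of isomorphism.

\begin{example}\label{ex:sharp}
i) Every finite set of points in $\PP^2$ is a building set. The different ways of blowing down a cubic surface are related by plane Cremona transformations of degree up to $5$.

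ii) Six very general points of $\PP^3$ and the fifteen lines joining them form a building set. He and Yang \cite{HY} constructed a birational self-map of its wonderful variety which is an isomorphism in codimension one, has degree $13$, and has infinite order.

iii) The quadrics $x_0x_3,\ x_1x_3,\ x_0(x_1-x_2),\ x_1(x_0-x_2)$ define a birational map of $\PP^3$. Its base scheme is the disjoint union of a line and three reduced points. Hence a birational morphism $W(\G)\to\PP^3$ need not be linear or a standard Cremona map.
\end{example}

The proof starts from the fact that the exceptional divisor over a center of positive dimension is a product. In Section \ref{sec:products} we show that these divisors do not depend on the chosen contraction to projective space. Suppose that one of them is mapped onto a hypersurface by a second contraction. It then contains a product of two curves which only meets the exceptional divisors over centers of codimension two. On this surface we compute $c_1$ and $\ch_2$ of the tangent bundle from both descriptions, and the results contradict B\'ezout's theorem and the adjunction formula. Only the divisors over points remain. In Section \ref{sec:isos} we treat them by restricting to a general plane.

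In Section \ref{sec:cremona} we decide when the Cremona map occurs. For a subset $I\subseteq\{0,\dots,d\}$ and $c\in(\Bbbk^*)^I$ consider the spaces of linear forms
$$V_I=\langle x_i : i\in I\rangle \qquad\text{and}\qquad V_{I,c}=\langle x_i/c_i-x_j/c_j : i,j\in I\rangle .$$
We identify a linear subspace of $\PP^d$ with the space of linear forms vanishing on it. The following is the counterpart for wonderful varieties of the criterion \cite[Theorem 8.3]{SW} for Bergman fans.

\begin{thmintro}[{\bf \ref{thm:criterion}}]
Let $d\geq3$. The standard Cremona map in the coordinates $x_0,\dots,x_d$ induces an isomorphism from $W(\G)$ to a wonderful variety if and only if $\G$ contains all $V_I$ with $2\leq |I|\leq d$, and all other elements of $\G$ are of the form $V_{I,c}$.
\end{thmintro}

Together the two theorems list all isomorphisms. In particular we obtain a Torelli theorem.

\begin{corintro}[{\bf \ref{cor:torelli}}]
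If $d\geq 3$ and $W(\G)\cong W(\G')$, then there is a bijection $\G\to\G'$ which preserves the dimensions of all intersections of centers.
\end{corintro}

Section \ref{sec:aut} is devoted to automorphism groups. We show that the linear automorphisms always have finite index, and we describe the relative position of two Cremona maps. We then turn to hyperplane arrangements. In dimension at least three, all isomorphisms of maximal wonderful compactifications are linear unless the arrangement is Boolean. This should be compared with \cite[Corollary 6.4]{SW}, where the complement is assumed to be preserved. We also treat Dowling arrangements and the exceptional reflection groups, and we recover the theorem of Bruno and Mella for $n\geq 6$.

Our arguments use the variety itself, so they do not apply to non-realizable matroids. It would be interesting to know whether Theorem \ref{thm:main} has an analog for isomorphisms of Chow rings of matroids with building sets which preserve the ample cones.

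\section{Building sets and wonderful varieties}\label{sec:wonderful}

Let $\PP=\PP^d$ and let $V=H^0(\PP,\OO(1))$. The \emph{rank} $r(F)$ of a subspace $F\subseteq V$ is its dimension. We write $L_F\subseteq\PP$ for the zero locus of $F$, and $\PP\dashrightarrow\PP_F\cong\PP^{r(F)-1}$ for the projection defined by $F$.

\begin{definition}\label{def:building}
A building set is a finite set $\G$ of subspaces $F\subset V$ with $2\leq r(F)\leq d$ which has the following property. If $S\neq V$ is a sum of elements of $\G$, then $S$ is the direct sum of the maximal elements of $\G$ contained in $S$.

The wonderful variety $W(\G)$ is the closure of the graph of the rational map $\PP\dashrightarrow\prod_{F\in\G}\PP_F$.
\end{definition}

The subspaces $L_F$ for $F\in\G$ are called the \emph{centers}. We call $F\in\G$ a \emph{point} if $r(F)=d$, and \emph{intermediate} otherwise. Elements of rank two are called \emph{pencils}. For $d\geq3$ every pencil is intermediate.

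Let $\A$ be an essential hyperplane arrangement in $\PP$, and identify each flat of its matroid with the span of the corresponding linear forms. The flats of ranks $2,\dots,d$ form the maximal building set, and the connected ones form the minimal building set. We leave out the flats of rank $1$ and $d+1$, since they have no effect on the variety.

Put $W=W(\G)$ and let $\pi\colon W\to\PP$ be the projection. By \cite{DP} and \cite[Theorems 1.2 and 1.3]{Li}, the variety $W$ is smooth, and $\pi$ is the successive blow-up of the strict transforms of the centers in order of increasing dimension. Hence the exceptional prime divisors of $\pi$ are indexed by $\G$. The divisor $E_F$ is the one whose valuation is the order of vanishing along $L_F$. Let $H$ and $h_F$ be the pull-backs of the hyperplane classes of $\PP$ and $\PP_F$. Comparing orders of vanishing gives
\begin{equation}\label{eq:classes}
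h_F=H-\sum_{G\supseteq F}E_G,\qquad K_W=-(d+1)H+\sum_{F\in\G}(r(F)-1)E_F .
\end{equation}

The product decomposition in the next lemma is due to De Concini and Procesi \cite[Section 4.3]{DP}. We include a proof of the form that we need.

\begin{lemma}\label{lem:product}
Let $F\in\G$. Then $E_F=A_F\times B_F$ for smooth projective varieties $A_F$ and $B_F$. The maps from $E_F$ to $\PP_F$ and to $L_F$ factor through birational morphisms $A_F\to\PP_F$ and $B_F\to L_F$. If $F$ is intermediate, then the following hold.
\begin{enumerate}
\item On $A_F\times\{y\}$ the class $E_F$ restricts to $-h_F$. The class $H$ and the classes $E_q$ for all points $q\in\G$ restrict to zero.
\item Suppose that $L_F$ is a line. For a point $q\in\G$, the degree of $E_q$ on $\{x\}\times B_F$ is $1$ if $L_q\in L_F$, and $0$ otherwise. The degree of $E_F$ on this curve is $1$ minus the number of points of $\G$ on $L_F$.
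\end{enumerate}
\end{lemma}

\begin{proof}
The exceptional divisor of the blow-up of $\PP$ along $L_F$ is $\PP_F\times L_F$, so $E_F\to\PP_F\times L_F$ is birational. Let $G\in\G$. If $G\subseteq F$, then $E_F\to\PP_G$ factors as a rational map through $\PP_F$. Otherwise $\PP\dashrightarrow\PP_G$ is defined at the generic point of $L_F$, and $E_F\to\PP_G$ factors as a rational map through $L_F$. Therefore $E_F$ is the product of the closure $A_F$ of the image of $\PP_F$ in $\prod_{G\subseteq F}\PP_G$ and the closure $B_F$ of the image of $L_F$ in $\PP\times\prod_{G\not\subseteq F}\PP_G$. Both factors are smooth, since $E_F$ is smooth by \cite[Theorem 1.2]{Li}.

The classes $H$ and $h_G$ for $G\not\subseteq F$ are pulled back from $B_F$. By (\ref{eq:classes}) and downward induction on the rank, the same holds for $E_G$ whenever $G\not\subseteq F$. Now (1) follows from
$$E_F=H-h_F-\sum_{G\supsetneq F}E_G .$$
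If $L_F$ is a line, then $B_F\cong L_F$. The class $h_q=H-E_q$ has degree $0$ on $B_F$ if $L_q\in L_F$, and degree $1$ otherwise. Together with the same formula this gives (2).
\end{proof}

The varieties $A_F$ and $B_F$ are rational. Hence every divisor class on $E_F$ is the sum of classes pulled back from the two factors.

Let $\PP^\circ$ be the complement of all $L_G$ with $G\in\G$ of rank at least three, and put $W^\circ=\pi^{-1}(\PP^\circ)$. By (\ref{eq:classes}), this is the complement of the corresponding divisors $E_G$.

\begin{lemma}\label{lem:ch2}
Let $k$ be the number of pencils in $\G$. On $W^\circ$ we have
$$2\ch_2(T_W)=(d+1-k)H^2-2\sum_{r(F)=2}H\cdot h_F .$$
\end{lemma}

\begin{proof}
The variety $W^\circ$ is the closure of the graph of $\PP^\circ\dashrightarrow\prod_{r(F)=2}\PP_F$. Each pencil gives one equation of class $H+h_F$ for this graph. Let $p\in\PP^\circ$. The only elements of $\G$ vanishing at $p$ are pencils, so by Definition \ref{def:building} their sum is direct. Hence over a neighborhood of $p$ the $k$ equations define an open subset of a product of an affine space and copies of the blow-up of $\mathbb A^2$ at the origin. Thus $W^\circ$ is the complete intersection given by these equations. As $h_F^2=0$, the normal bundle sequence yields $2\ch_2(T_W)=(d+1)H^2-\sum(H+h_F)^2$, which is our claim.
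\end{proof}

Throughout the paper, $\Lambda\subset\PP$ denotes a general plane and $\Pi=\pi^{-1}(\Lambda)$. The plane $\Lambda$ lies in $\PP^\circ$ and meets the center of each pencil transversally in one point. These points are distinct, and $\Pi$ is the blow-up of $\Lambda$ in them. It has class $H^{d-2}$. The exceptional curve $f_F=E_F\cap\Pi$ is a general fiber of $E_F\to L_F$.

We will use Bertini's theorem in the following form. Let $X$ be a smooth projective variety with a morphism to $\PP$ which is birational onto its image. Then the preimage of a general linear subspace of codimension $\dim X-1$ is an integral curve. Indeed, it is irreducible and generically smooth by \cite[Th\'eor\`eme 6.3]{Jou}, and it is Cohen--Macaulay.

\section{Exceptional divisors which are products}\label{sec:products}

In this section and the next we assume that $d\geq3$, and we identify $W=W(\G)$ with $W(\G')$ by means of a given isomorphism. We then have two contractions $\pi\colon W\to\PP$ and $\pi'\colon W\to\PP'$. All objects attached to $\pi'$ carry a prime. Our goal here is the following result.

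\begin{thm}\label{thm:intermediate}
The sets $\{E_F : F\in\G\text{ intermediate}\}$ and $\{E'_{F'} : F'\in\G'\text{ intermediate}\}$ of divisors on $W$ are equal.
\end{thm}

Let $F'\in\G'$ be intermediate, and write
$$D=E'_{F'}=X_1\times X_2,\qquad X_1=A'_{F'},\quad X_2=B'_{F'} .$$
The dimensions $a=\dim X_1$ and $b=\dim X_2$ are positive, and $a+b=d-1$. In the two lemmas below we assume that \emph{$D$ is not contracted by $\pi$}. We will then show that their conclusions are contradictory.

Under this assumption $D$ maps birationally onto a hypersurface $S\subset\PP$. Write $H|_D=H_1+H_2$ with $H_i\in\Pic(X_i)$, and put $v_1=H_1^a$ and $v_2=H_2^b$. The degree of $S$ is
$$e=\binom{a+b}{a}v_1v_2 .$$
The classes $H_i$ are nef, so $v_1,v_2\geq1$ and $e\geq2$. We set
\begin{equation}\label{eq:g}
g=\frac{e}{a+b}\ \geq\ v_1v_2 .
\end{equation}

For general $y\in X_2$, the restriction of $\pi$ to $X_1\times\{y\}$ is birational onto its image. Let $C_1\subseteq X_1$ be the preimage of a general linear subspace of codimension $a-1$. This is an integral curve of class $H_1^{a-1}$. Define $C_2\subseteq X_2$ in the same way, and put
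$$T=C_1\times C_2\subseteq D .$$
The surface $T$ is integral and passes through a general point of $D$, and $H$ is ample on $T$. For a divisor class $Z$ on $D$ or on $W$ we define its \emph{slopes} as
$$s_i(Z)=\frac{Z\cdot C_i}{v_i},\qquad i=1,2,$$
where $C_i$ is placed in a general fiber of the other projection. The class $H$ has slopes $(1,1)$, and effective divisors on $D$ have non-negative slopes. Expanding the products, we find
\begin{align}
Z\cdot H^{d-2}\cdot D&=g\,\big(a\,s_1(Z)+b\,s_2(Z)\big),\label{eq:deg}\\
Z\cdot \widetilde Z\cdot T&=v_1v_2\,\big(s_1(Z)s_2(\widetilde Z)+s_2(Z)s_1(\widetilde Z)\big).\label{eq:onT}
\end{align}
Finally, let $m_G$ be the multiplicity of $S$ along $L_G$, so that
\begin{equation}\label{eq:classD}
D=eH-\sum_{G\in\G}m_GE_G .
\end{equation}

\begin{lemma}\label{lem:types}
The surface $T$ is contained in $W^\circ$. For every pencil $F\in\G$ there is a number $t_F$ with $0\leq t_F<1$ such that exactly one of the following holds.
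\begin{itemize}
\item[] Type $1$: the slopes of $E_F$ are $(t_F,1)$, and $m_F=g(at_F+b)$.
\item[] Type $2$: the slopes of $E_F$ are $(1,t_F)$, and $m_F=g(a+bt_F)$.
\end{itemize}
If both types occur, then $t_F=0$ for all pencils $F$.
\end{lemma}

\begin{proof}
Since $D$ is not contracted by $\pi$, every $E_G$ restricts to an effective divisor on $D$ and has non-negative slopes. If $r(G)\geq3$, then $E_G\cdot H^{d-2}=0$, so both slopes vanish by (\ref{eq:deg}). Hence $E_G\cdot H\cdot T=0$. As $T$ is not contained in $E_G$ and $H$ is ample on $T$, we get $E_G\cap T=\emptyset$. Thus $T\subset W^\circ$.

Let $F$ be a pencil. The class $h_F$ is nef and has square zero. By (\ref{eq:onT}), one of its slopes is zero and the other one is non-negative. On $T$ we have $E_F=H-h_F$. Therefore the slopes of $E_F$ are $(t_F,1)$ or $(1,t_F)$ with $0\leq t_F\leq1$. Restricting (\ref{eq:classD}) to $\Pi$ shows that $m_F=E_F\cdot H^{d-2}\cdot D$, so that (\ref{eq:deg}) gives the value of $m_F$.

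The plane curve $S\cap\Lambda$ is integral of degree $e\geq2$, and it has multiplicity $m_F$ at the point $L_F\cap\Lambda$. Hence $m_F<e$, which means that $t_F<1$. If $F$ has type $1$ and $G$ has type $2$, we intersect this curve with the line through the two corresponding points. We obtain $m_F+m_G\leq e$, that is, $at_F+bt_G\leq0$. This proves the last claim.
\end{proof}

Let $k_i$ be the number of pencils of type $i$, and let $u_i$ be the sum of the $t_F$ over these pencils. We write $\nu_1,\nu_2$ for the slopes of the normal bundle $D|_D$, and $\kappa_1,\kappa_2$ for the slopes of $K_D$.

\begin{lemma}\label{lem:relations}
We have
\begin{align}
\nu_1&=g\Big(a+b-ak_2-bu_2-\sum_{\text{type }1}t_F(at_F+b)\Big),\label{eq:nu1}\\
\nu_2&=g\Big(a+b-bk_1-au_1-\sum_{\text{type }2}t_F(a+bt_F)\Big),\label{eq:nu2}\\
\nu_1\nu_2&=a+b+2-2(k_1+k_2)+u_1+u_2 .\label{eq:ch}
\end{align}
Moreover,
\begin{equation}\label{eq:ineq}
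k_2+u_1-b-1\ \geq\ -\nu_1\ \geq\ \frac1{v_1},
\end{equation}
and if $v_2=1$, then
\begin{equation}\label{eq:line}
\nu_2+k_1+u_2=a+1 .
\end{equation}
\end{lemma}

\begin{proof}
The first two equations follow by taking slopes in (\ref{eq:classD}).

The restriction of $T_D$ to $T$ is the direct sum of two bundles pulled back from curves, so its second Chern character vanishes. The normal bundle sequence of $D$ then gives $2\ch_2(T_W)\cdot T=D^2\cdot T=2v_1v_2\,\nu_1\nu_2$. On the other hand, Lemma \ref{lem:ch2} applies since $T\subset W^\circ$. By (\ref{eq:onT}) we have $H^2\cdot T=2v_1v_2$ and $H\cdot h_F\cdot T=v_1v_2(1-t_F)$. Hence
$$\nu_1\nu_2=d+1-(k_1+k_2)-\sum_{r(F)=2}(1-t_F),$$
which is (\ref{eq:ch}).

By (\ref{eq:classes}) and the adjunction formula for $D$ we have
\begin{equation}\label{eq:kappa}
\kappa_1=\nu_1-(a+b+2)+k_2+u_1,\qquad \kappa_2=\nu_2-(a+b+2)+k_1+u_2 .
\end{equation}
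The curve $C_1$ is integral, so adjunction on $X_1$ gives
$$-2\leq 2p_a(C_1)-2=v_1(\kappa_1+a-1).$$
Therefore $\kappa_1\geq-(a+1)$, which is the first inequality in (\ref{eq:ineq}). By Lemma \ref{lem:product} (1) we have $-v_1\nu_1=h'_{F'}\cdot C_1$. This is a positive integer, because $C_1$ passes through a general point of $X_1$ and $X_1\to\PP'_{F'}$ is birational. This proves the second inequality.

If $v_2=1$, then the integral curve $C_2$ maps birationally onto a line, so that $C_2\cong\PP^1$. Adjunction on $X_2$ gives $\kappa_2=-(b+1)$, and (\ref{eq:line}) follows from (\ref{eq:kappa}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intermediate}]
Assume that $D=E'_{F'}$ is not contracted by $\pi$. We distinguish two cases.

Case 1: $k_2=0$. Then $u_2=0$, and (\ref{eq:ineq}) gives $u_1>b+1$. Since all $t_F$ are less than $1$, we have $k_1>u_1$, and hence $k_1\geq b+2$. By (\ref{eq:nu2}),
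$$-\nu_2=g\big(b(k_1-1)+a(u_1-1)\big)>ga .$$
As $-\nu_1\geq1/v_1$ and $g\geq v_1$, it follows that $\nu_1\nu_2>a$. However, (\ref{eq:ch}) gives
$$\nu_1\nu_2=a+b+2-2k_1+u_1<a+b+2-k_1\leq a ,$$
which is a contradiction.

Case 2: $k_2\geq1$. By Lemma \ref{lem:types}, every pencil of type $1$ has $t_F=0$. Hence $u_1=0$, and (\ref{eq:ineq}) and (\ref{eq:nu1}) give
$$k_2-b-1\ \geq\ -\nu_1\ =\ g\big((k_2-b-1)+(a-1)(k_2-1)+bu_2\big)\ >\ 0 .$$
In particular $k_2\geq b+2$. Since $g\geq1$, we conclude that
$$a=1,\qquad u_2=0,\qquad g=1,\qquad -\nu_1=k_2-b-1 .$$
By (\ref{eq:g}) we have $v_1=v_2=1$. Now $X_1\cong\PP^1$, and $\nu_1=-1$ by Lemma \ref{lem:product} (1). Therefore $k_2=b+2$. Equation (\ref{eq:ch}) becomes $\nu_2=b+1+2k_1$, whereas (\ref{eq:line}) becomes $\nu_2=2-k_1$. This forces $k_1=0$, $b=1$ and $\nu_2=2$. So $L'_{F'}$ is a line, and $D$ has degree $2$ on $X_2$. By Lemma \ref{lem:product} (2) this degree is at most $1$, which is again a contradiction.

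Hence $D$ is contracted by $\pi$, so that $D=E_F$ for some $F\in\G$. If $F$ were a point, then $h_F^{d-1}\cdot D=1$. But the top self-intersection of any divisor class on $X_1\times X_2$ is divisible by $\binom{a+b}{a}\geq2$. Thus $F$ is intermediate. The other inclusion follows by symmetry.
\end{proof}

The numbers reached at the end of Case 2 belong to an actual product divisor, namely the quadric through three skew lines in $\PP^3$. It is ruled out only by the degree of its normal bundle on the second factor.

\section{Isomorphisms of wonderful varieties}\label{sec:isos}

We keep the notation $\pi,\pi'$ of Section \ref{sec:products} and write $\phi=\pi'\circ\pi^{-1}\colon\PP\dashrightarrow\PP'$.

\begin{thm}\label{thm:main}
Let $\G$ and $\G'$ be building sets in $\PP^d$, where $d\geq 3$. Every isomorphism $W(\G)\to W(\G')$ is induced by a linear map or by a standard Cremona map.
\end{thm}

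Let $Q$ be the set of points $q\in\G'$ such that $E'_q$ is not contracted by $\pi$. By Theorem \ref{thm:intermediate}, the hypersurfaces $S_q=\pi(E'_q)$ for $q\in Q$ are the only ones contracted by $\phi$. To locate them we compare the two product structures on the divisor of a pencil.

\begin{lemma}\label{lem:reversed}
Let $F\in\G$ be a pencil, and let $F'\in\G'$ be the intermediate element with $E_F=E'_{F'}$. Then one of the following holds.
\begin{enumerate}
\item $H'\cdot f_F=0$, and $E'_q\cdot f_F=0$ for all $q\in Q$.
\item $H'\cdot f_F=1$, and $L'_{F'}$ is a line which contains exactly two points of $\G'$. Both belong to $Q$. The number $E'_q\cdot f_F$ is $1$ for these two points and $0$ for all other $q\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=d-1$. On $E_F$ we have $h_F^2=0$, $h_FH^{n-1}=1$ and $H^n=0$. Consider the second decomposition $E_F=A'_{F'}\times B'_{F'}$. The class $h_F$ is a sum of globally generated classes from the two factors. Since its square is zero, one of the two summands is trivial. Name the factors $Y_1,Y_2$ in such a way that $h_F$ is pulled back from $Y_1$. Put $n_i=\dim Y_i\geq1$, and write $H=H_1+H_2$ with $H_i\in\Pic(Y_i)$. Then
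$$1=h_FH^{n-1}=\binom{n-1}{n_2}\,\big(h_FH_1^{n_1-1}\big)\,\big(H_2^{n_2}\big).$$
Hence $n_2=n-1$, $n_1=1$ and $H_2^{n-1}=1$. Now $H^n=0$ shows that $H_1$ has degree zero. So the curves $Y_1\times\{y\}$ are contracted by $\pi$. As they cover $E_F$, the general fiber $f_F$ is one of them.

If $Y_1=A'_{F'}$, then (1) holds by Lemma \ref{lem:product} (1). If $Y_1=B'_{F'}$, then $L'_{F'}$ is a line and $H'\cdot f_F=1$. Since $E'_{F'}\cdot f_F=E_F\cdot f_F=-1$, Lemma \ref{lem:product} (2) shows that this line contains exactly two points of $\G'$, and it gives the numbers $E'_q\cdot f_F$. Let $q$ be one of the two points. Then $E'_q$ meets $f_F\subset\Pi$. If $E'_q$ were contracted by $\pi$, then by Theorem \ref{thm:intermediate} it would be the divisor of a point of $\G$, and hence disjoint from $\Pi$. Therefore $q\in Q$.
\end{proof}

We call a pencil \emph{reversed} if it satisfies (2).

\begin{proof}[Proof of Theorem \ref{thm:main}]
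Let $\delta$ be the degree of the coprime forms defining $\phi$, and let $e_q$ be the degree of $S_q$. We intersect the two expressions (\ref{eq:classes}) for $K_W$ with the preimage of a general line in $\PP$. This gives
\begin{equation}\label{eq:jacobian}
(d+1)(\delta-1)=(d-1)\sum_{q\in Q}e_q .
\end{equation}
Assume that $\phi$ is not linear. Then $\delta>1$, so $Q$ is not empty.

Let $R$ be the set of reversed pencils. Lemma \ref{lem:reversed} attaches to every $F\in R$ a pair of elements of $Q$. This pair determines the line $L'_{F'}$, and hence it determines $F$. Let $R_q\subseteq R$ be the set of pencils whose pair contains $q$. By Lemma \ref{lem:reversed}, we have on the surface $\Pi$
$$H'=\delta H-\sum_{F\in R}f_F\qquad\text{and}\qquad E'_q=e_qH-\sum_{F\in R_q}f_F .$$
The divisors $E'_q$ are mapped to distinct points by $\pi'$. Hence $H'\cdot E'_q=0$, and $E'_p\cdot E'_q=0$ for $p\neq q$. On $\Pi$ these relations read
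$$\delta e_q=|R_q|\qquad\text{and}\qquad e_pe_q=|R_p\cap R_q|\leq1 .$$
The first one shows that $R$ is not empty, so that $|Q|\geq2$. The second one then shows that all $e_q$ are equal to $1$, and that every pair of elements of $Q$ comes from a reversed pencil. Thus $\delta=|Q|-1$. Inserting this into (\ref{eq:jacobian}), we find $|Q|=d+1$ and $\delta=d$.

Number the elements of $Q$ from $0$ to $d$, and let $x_i$ be a linear form defining the hyperplane $S_i$. The multiplicity of $S_i$ along the center of a pencil $F$ is $E'_i\cdot f_F$. Hence the reversed pencil of the pair $\{i,j\}$ is $\langle x_i,x_j\rangle$, and it contains no third form $x_l$. Since $H'\cdot f_F=1$ for $F\in R$, the forms defining $\phi$ vanish on all intersections $S_i\cap S_j$.

Let $f$ be any form of degree $d$ with this property. Its restriction to $S_i$ vanishes on $d$ distinct hyperplanes, so it agrees with $\lambda_i\prod_{j\neq i}x_j$ for some $\lambda_i\in\Bbbk$. The form $f-\sum_i\lambda_i\prod_{j\neq i}x_j$ has degree $d$ and vanishes on $d+1$ hyperplanes, so it is zero. The $d+1$ linearly independent forms defining $\phi$ therefore span the same space as the products $\prod_{j\neq i}x_j$. In suitable coordinates on $\PP'$ we get $\phi=(x_0^{-1}:\dots:x_d^{-1})$. As $\phi$ is dominant, the forms $x_i$ are linearly independent.
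\end{proof}

\section{Cremona maps}\label{sec:cremona}

Let $x=(x_0,\dots,x_d)$ be a basis of $V$, and let $\sigma_x\colon\PP\dashrightarrow\PP'$ be the standard Cremona map given by $y_i=x_i^{-1}$. Recall the subspaces $V_I$ and $V_{I,c}$ from the introduction. The $V_{I,c}$ are exactly the hyperplanes of $V_I$ which contain none of the $x_i$. We write $V'_I$ and $V'_{I,c}$ for the analogous spaces in the coordinates $y_i$.

\begin{definition}\label{def:frame}
The basis $x$, taken up to order and scalars, is a Cremona frame of $\G$ if
\begin{enumerate}
\item[(a)] $V_I\in\G$ for all $I$ with $2\leq|I|\leq d$, and
\item[(b)] every other element of $\G$ is of the form $V_{I,c}$.
\end{enumerate}
The $d+1$ coordinate points are called the vertices of the frame.
\end{definition}

The subspaces in this definition are spanned by forms $x_i$ and $x_i-\gamma x_j$. They are connected flats of the Dowling geometry \cite{Dow} of the group $\Bbbk^*$. For example, let $\A$ be an arrangement containing the coordinate hyperplanes. The criterion of \cite[Theorem 8.3]{SW} asks that every other hyperplane of $\A$ lies in one of the pencils $\langle x_i,x_j\rangle$. If this holds and each of these pencils contains such a hyperplane, then $x$ is a Cremona frame of the minimal building set of $\A$.

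\begin{thm}\label{thm:criterion}
Let $d\geq3$. The map $\sigma_x$ induces an isomorphism $W(\G)\to W(\G')$ for some building set $\G'$ if and only if $x$ is a Cremona frame of $\G$. In this case
\begin{equation}\label{eq:Gprime}
\G'=\{V'_I : 2\leq|I|\leq d\}\cup\{V'_{I,c^{-1}} : V_{I,c}\in\G\}.
\end{equation}
\end{thm}

\begin{proof}
Assume first that $\sigma_x$ induces an isomorphism, and identify both varieties with $W$. Let $2\leq|I|\leq d$. On the exceptional divisor $\PP_{V_I}\times L_{V_I}$ of the blow-up of $L_{V_I}$, the map $\sigma_x$ is given by $y_i=x_i^{-1}$ for $i\in I$ and $y_j=0$ for $j\notin I$. It therefore maps the first factor birationally onto a coordinate subspace of $\PP'$. Hence the order of vanishing along $L_{V_I}$ is a valuation whose center on $\PP\times\PP'$ has dimension $d-1$. Since $W$ maps to $\PP\times\PP'$, its center on $W$ is a divisor. This divisor lies over $L_{V_I}$, which proves (a).

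Now let $F\in\G$ be different from all $V_I$. The hypersurfaces contracted by $\sigma_x^{-1}$ are the coordinate hyperplanes of $\PP'$, and by the previous paragraph they correspond to the $V_I$ with $|I|=d$. Hence $E_F$ is also contracted by $\pi'$, say $E_F=E'_{F'}$.

We claim that $F$ contains none of the $x_i$. Suppose that $I=\{i : x_i\in F\}$ is not empty, and fix $l\notin I$. For $i\in I$ and $j\notin I$ the function $y_j/y_i=x_i/x_j$ vanishes on $E_F$. Thus $y_j\in F'$ for all $j\notin I$. Since $E_F$ dominates $\PP'_{F'}$, the functions $x_j/x_l=y_l/y_j$ for $j\notin I\cup\{l\}$ are algebraically independent on $E_F$. On the other hand $F\neq V_I$, so $F$ contains a non-zero form $\sum_{j\notin I}\lambda_jx_j$. It gives the relation $\sum_{j\notin I}\lambda_j\,x_j/x_l=0$ on $E_F$, a contradiction.

By the claim, $L_F$ meets the torus on which $\sigma_x$ is an isomorphism. A non-zero form in $F'$ then gives a linear relation between the $x_i^{-1}$ on $L_F$. Reciprocals of pairwise non-proportional linear forms are linearly independent, as their poles are distinct. Hence $F$ contains a non-zero form in $\langle x_i,x_j\rangle$ for some $i\neq j$. The space $S=F+\langle x_i,x_j\rangle$ has rank $r(F)+1$. If $S\neq V$, then $F$ and $\langle x_i,x_j\rangle$ lie in the same summand of the decomposition in Definition \ref{def:building}, because they intersect. So $S\in\G$, and $S$ is a coordinate subspace by the claim. In either case $S=V_I$ for some $I$, and $F$ is a hyperplane in $V_I$ containing no coordinate. This proves (b).

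Conversely, let $x$ be a Cremona frame and define $\G'$ by (\ref{eq:Gprime}). A set of forms $x_i$ and $x_i-\gamma x_j$ defines a graph on $\{0,\dots,d\}$, with a mark at $i$ for each form $x_i$ and an edge with gain $\gamma$ for each binomial. The corank of the set is the number of components which have no mark and in which the product of the gains along every cycle is $1$. This number does not change if all gains are inverted. Hence the bijection
\begin{equation}\label{eq:bijection}
\G\to\G',\qquad V_I\mapsto V'_I,\quad V_{I,c}\mapsto V'_{I,c^{-1}}
\end{equation}
preserves the ranks of all sums. It follows that $\G'$ is a building set with Cremona frame $y$.

By symmetry it now suffices to show that the rational maps from $W(\G)$ to $\PP'$ and to all $\PP'_{F'}$ are regular. Let $\OO$ be the local ring of a point of $W(\G)$, and trivialize $H$ at this point. Every $F\in\G$ generates a principal ideal of $\OO$, and we must show that every $F'\in\G'$, as well as the span of all $y_i$, generates a principal fractional ideal. Since the ideals $(x_i,x_j)$ are principal, the $x_i$ are totally ordered by divisibility. Given $I$, choose $m\in I$ such that $x_i$ divides $x_m$ for all $i\in I$. Then $V'_I$ generates $x_m^{-1}\OO$. This includes the case $I=\{0,\dots,d\}$.

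Next suppose that $V_{I,c}\in\G$, and put $z_i=x_i/c_i$. The space $V'_{I,c^{-1}}$ is spanned by the elements
$$z_m^{-1}-z_i^{-1}=z_m^{-1}\Big(1-\frac{z_m}{z_i}\Big)=\frac{z_i-z_m}{z_iz_m},\qquad i\in I .$$
If some $z_m/z_i$ is not a unit, they generate $z_m^{-1}\OO$. Otherwise they generate $z_m^{-2}$ times the ideal generated by $V_{I,c}$, which is principal. So $\sigma_x$ induces an isomorphism. The building set $\G'$ is determined by $\sigma_x$, since its centers are the images of the exceptional divisors of $\sigma_x\circ\pi$.
\end{proof}

\begin{cor}\label{cor:torelli}
If $d\geq 3$ and $W(\G)\cong W(\G')$, then there is a bijection $\G\to\G'$ which preserves the dimensions of all intersections of centers.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:main}. A linear map which induces the isomorphism matches the exceptional divisors, and therefore the centers. For a standard Cremona map we take the bijection (\ref{eq:bijection}).
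\end{proof}

\section{Automorphism groups}\label{sec:aut}

We assume that $d\geq3$ throughout this section. Let $\Lin(\G)\subseteq PGL_{d+1}(\Bbbk)$ be the group of linear maps which permute the centers. It is the stabilizer of the class $H$ in $\Aut(W(\G))$.

\begin{cor}\label{cor:index}
A building set $\G$ has a finite number $N$ of Cremona frames, and the index of $\Lin(\G)$ in $\Aut(W(\G))$ is at most $N+1$. In particular, $\Aut(W(\G))$ acts on $\Pic(W(\G))$ through a finite group.
\end{cor}

\begin{proof}
A Cremona frame is determined by its vertices, and these are points of $\G$. Let $\psi$ be a non-linear automorphism. By Theorems \ref{thm:main} and \ref{thm:criterion}, there is a Cremona frame $x$ such that $\pi\circ\psi$ and $\sigma_x\circ\pi$ differ by a linear map. Hence $\psi^*H$ depends only on $x$, and the orbit of $H$ has at most $N+1$ elements. The group $\Lin(\G)$ permutes the basis of $\Pic(W(\G))$ formed by $H$ and the $E_F$, which gives the last claim.
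\end{proof}

We next describe how two frames can be placed. Matroids with several Cremona bases were studied by Rettenmayr and Werner \cite{RW}.

\begin{prop}\label{prop:twoframes}
Let $x$ and $z$ be distinct Cremona frames of $\G$. After renumbering and rescaling we have $z_0=x_0$ and $z_i=x_i-c_ix_0$ with $c_i\in\Bbbk^*$ for $i\geq1$. In particular, the two frames have exactly $d$ vertices in common.
\end{prop}

\begin{proof}
Write the $z_i$ in the basis $x$. Each pencil $\langle z_i,z_j\rangle$ belongs to $\G$. Hence it is either a coordinate pencil, or it involves three coordinates and contains none of them. If some $z_i$ involved three coordinates, then all $z_j$ would lie in their span, which is impossible as $d\geq3$. So each $z_i$ is a coordinate or a binomial. By symmetry, each $x_i$ involves at most two of the $z_j$.

Since the frames are distinct, at least one $z_i$ is a binomial. By the description of the pencils, the supports of any two binomials meet, and a coordinate which occurs among the $z_i$ lies in the support of every binomial. The supports of the binomials therefore cover all $d+1\geq4$ indices. It follows that they have an index in common, say $0$, and that each pair $\{0,i\}$ occurs as a support. This accounts for $d$ of the forms. The last one is either $x_0$ or a second binomial, say with support $\{0,1\}$. In the latter case $x_2$ would involve three of the $z_j$, which we have excluded.
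\end{proof}

\begin{cor}\label{cor:primitive}
If $W(\G)$ has a non-linear automorphism, then $\Lin(\G)$ preserves a hyperplane, a set of $d+1$ independent points, or a set of $d+2$ points in general position.
\end{cor}

\begin{proof}
There is at least one Cremona frame, and $\Lin(\G)$ permutes the frames. If there is only one, its set of vertices is preserved. Otherwise the vertex sets have $d+1$ elements and meet pairwise in $d$ elements. For such a family of sets, either the intersection has $d$ elements or the union has $d+2$ elements. In the first case the intersection spans an invariant hyperplane. In the second case the union is in general position by Proposition \ref{prop:twoframes}.
\end{proof}

We conclude with the compactifications of hyperplane complements. The first statement is the analog of \cite[Theorem 6.3]{SW} for the compact varieties.

\begin{cor}\label{cor:maximal}
Let $\A$ be an essential arrangement of more than $d+1$ hyperplanes in $\PP^d$. Every isomorphism from the maximal wonderful compactification of $\A$ to a wonderful variety is induced by a linear map.
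\end{cor}

\begin{proof}
Otherwise the maximal building set $\G$ has a Cremona frame $x$. Some form $\ell$ of $\A$ involves at least two coordinates, say $x_0$ and $x_1$. By (a), the pencil $\langle x_2,x_3\rangle$ is a flat. Hence $\langle\ell,x_2,x_3\rangle$ is a flat of rank $3\leq d$ and belongs to $\G$. It contains a coordinate but is not a coordinate subspace, which contradicts (b).
\end{proof}

For the arrangement of all $\mathbb F_q$-rational hyperplanes it follows that the full automorphism group of the compactification is $PGL_{d+1}(\mathbb F_q)$. This is the group found in \cite{RTW} for the complement.

\begin{example}\label{ex:braid} {\bf The braid arrangement.}
Let $n=d+3\geq6$. By Kapranov's construction \cite{Kap}, see also \cite{Li}, we have $\overline{M}_{0,n}=W(\G)$, where the centers are spanned by subsets of $n-1$ points in general position. Hence $\Lin(\G)=S_{n-1}$. The vertices of a Cremona frame are all but one of these points, so there are at most $n-1$ frames. By Corollary \ref{cor:index} there are at most $n!$ automorphisms. Since $S_n$ acts faithfully, we recover the equality $\Aut(\overline{M}_{0,n})=S_n$ of \cite{BM} and \cite{FM}.
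\end{example}

\begin{example}\label{ex:dowling} {\bf Dowling arrangements.}
Let $\mu\subset\Bbbk^*$ be a non-trivial finite subgroup, and consider the arrangement of the forms $x_i$ and $x_i-\zeta x_j$ with $\zeta\in\mu$. Its minimal building set $\G$ consists of the $V_I$ and the $V_{I,c}$ with $c\in\mu^I$ whose rank lies between $2$ and $d$. By Theorem \ref{thm:criterion}, the involution $\sigma_x$ is an automorphism of $W(\G)$.

There is no second frame $z$. Indeed, in the notation of Proposition \ref{prop:twoframes}, its vertex $(1:c_1:\dots:c_d)$ would be a center. For $1\neq\zeta\in\mu$ the center $(1:\zeta c_1:c_2:\dots:c_d)$ would then lie on the hyperplane $z_2=0$ without being a vertex, contradicting (b). So $\Lin(\G)$ consists of monomial matrices, and
$$\Aut(W(\G))=\big((\mu^{d+1}/\mu)\rtimes S_{d+1}\big)\rtimes\langle\sigma_x\rangle .$$
This parallels the result \cite[Proposition 10.3]{SW} for the Bergman fans of Dowling matroids.
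\end{example}

\begin{example}\label{ex:reflection} {\bf Exceptional reflection groups.}
Let $\Bbbk=\mathbb C$, and let $\Gamma$ be one of the groups $G_{28},\dots,G_{37}$ in the list of Shephard and Todd \cite{ST}. These are the exceptional reflection groups of rank $d+1\geq4$, and they include the Coxeter groups $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$. Each of them is irreducible and primitive, and its image in $PGL_{d+1}$ has more than $(d+2)!$ elements. Hence $\Gamma$ preserves none of the configurations in Corollary \ref{cor:primitive}. For every $\Gamma$-invariant building set $\G$, in particular for the minimal building set of the reflection arrangement, we obtain $\Aut(W(\G))=\Lin(\G)$.
\end{example}

\end{document}
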